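\documentclass[12pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathcal{CP}_1}
\newcommand{\DPV}{\mathcal{DPV}}
\newcommand{\DPM}{\mathcal{DPM}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\tn}{|\mspace{-1mu}|\mspace{-1mu}|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dfc}{def}

\title{Best Quadratic Accuracy for the Kirchhoff--Love Plate Equation with One Unknown per Node}
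\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study plate elements in which a piecewise quadratic deflection is reconstructed from nodal values. On every shape regular triangulation we construct a sparse reconstruction whose energy error is equivalent, up to oscillation of the load, to the error of the best discontinuous piecewise quadratic approximation. Clamped, simply supported and free sides are allowed. No extra regularity, quasi-uniformity, condition on the patches, ghost node or penalty parameter is needed. The reconstruction may use distant nodes, and we give graded meshes on which no stable reconstruction from patches of bounded radius converges for all loads. For reconstructions from such patches we prove two-sided error estimates. In particular, the Morley reconstruction behind the Basic Plate Triangle converges for all loads if and only if neighboring triangles form parallelograms asymptotically, in the mean square sense.
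\end{abstract}

\tableofcontents

\section{Introduction}

Thin plates are governed by a fourth order equation, so a conforming discretization needs $C^1$ elements. The usual low order alternatives, the Morley triangle \cite{Morley} and quadratic discontinuous Galerkin (dG) methods \cite{HL}, give up conformity but still attach unknowns to the edges. Rotation-free elements keep only the nodal deflections, about a quarter of the unknowns of the Morley triangle, and infer the curvature from neighboring nodal values. We ask how much accuracy this costs.

Elements of this kind were proposed by Phaal and Calladine \cite{PC} and by O\~nate and Z\'arate \cite{OZ}, among others. Larsson and Larson \cite{LL} placed them in a dG framework. Their main result \cite[Theorem~4.6]{LL} bounds the energy error by $Ch(|u|_3+h|u|_4)$. It assumes $u\in H^4$, a quasi-uniform mesh, uniformly star-shaped patches, and a reconstruction that reproduces quadratics on each patch. They also observed numerically that the Basic Plate Triangle (BPT) of \cite{OZ} fails on unstructured meshes; related experiments are reported in \cite{GT,GGRZ}. Li, Ming, Sun, Yang and Yang \cite{LMSYY} and Li, Liu and Yang \cite{LLY} analyzed least squares reconstructions of arbitrary degree in two and three dimensions, from element values and from nodal values respectively. Their estimates require $H^4$ regularity and unisolvent patches, and contain a stability constant of the patches. In \cite{LLY} this constant is controlled for wide patches of quasi-uniform meshes, and the recent work of Gong, Li and Yin \cite{GLY} also assumes quasi-uniformity. Methods based on gradient recovery are studied in \cite{DLS,GZZ}.

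Much more is known when the edge unknowns are kept. Following the medius analysis of Gudi \cite{Gudi}, Carstensen, Gallistl and Nataraj \cite{CGN} showed that the Morley, dG and $C^0$ interior penalty methods are as accurate as the best piecewise quadratic approximation, up to a constant and data oscillation. Veeser and Zanotti \cite{VZ} and Carstensen and Nataraj \cite{CN} removed the oscillation by modifying the load.

In this paper we reach the accuracy of \cite{CGN} with nodal unknowns only. On every shape regular mesh we construct a reconstruction $\mcR$, with at most $24$ nodal values entering each element, for which the method of \cite{LL} satisfies
\begin{equation}\label{intro}
e(u)\le \tn u-\mcR U\tn\le C\bigl(e(u)+\osc(f)\bigr)
\end{equation}
for every load $f\in L^2$ (Theorem~\ref{thm:main}). Here $e(u)$ is the energy error of the best discontinuous piecewise quadratic approximation. The obstacle is that arbitrarily many layers of a graded mesh can have all their nodes on one conic, so that no patch of fixed radius determines a quadratic. We show that this happens only near a larger element. The curvature is then borrowed from that element, and a Hardy inequality on a tree controls the accumulated error.

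For stable reconstructions from patches of bounded radius, which include those of \cite{LL}, we show that the error is governed by $e(u)$ and a patch test defect (Theorem~\ref{thm:local}). This contains the estimate of \cite{LL} and gives a necessary and sufficient condition for convergence, which we make explicit for the BPT (Theorem~\ref{thm:bpt}). We also show that the oscillation in \eqref{intro} cannot be dropped and that distant nodes cannot be avoided by a stable reconstruction. We retain the minimum angle condition throughout, and we treat only quadratic reconstructions in the plane.

Section~2 describes the plate model and the method, and Section~3 the reconstructions. The a priori error estimates are proved in Section~4. In Section~5 we apply them to particular meshes and examine their sharpness.

\section{The Plate Model and dG Method}

\subsection{The Kirchhoff--Love Plate Model}

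Let $\Omega$ be a bounded connected Lipschitz polygon. Its boundary consists of finitely many segments, each belonging to the clamped part $\Gamma_C$, the simply supported part $\Gamma_S$ or the free part $\Gamma_F$. The curvature $\kappa(v)$ of a deflection $v$ is its Hessian, and the moments are
\[
\sigma(v)=\lambda(\Delta v)\,\mathrm{Id}+\mu\kappa(v),\qquad M_{nn}(v)=n\cdot\sigma(v)n,
\]
with constants $\lambda\ge0$ and $\mu>0$. We assume that
\[
\mcW=\{v\in H^2(\Omega):\ v=v_{,n}=0\text{ on }\Gamma_C,\ v=0\text{ on }\Gamma_S\}
\]
contains no nonzero affine function. For $f\in L^2(\Omega)$ there is then a unique $u\in\mcW$ with
\begin{equation}\label{plate}
b(u,v):=(\sigma(u),\kappa(v))=(f,v)\quad\text{for all }v\in\mcW.
\end{equation}
Derivatives of piecewise smooth functions are taken elementwise, both in $b$ and in the seminorm $|v|_{2,\omega}=\|\kappa(v)\|_\omega$. Here $\|\cdot\|_\omega$ is the $L^2(\omega)$ norm, and $\omega=\Omega$ is omitted.

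\subsection{The Mesh and Discrete Spaces}

Let $\mcK$ be a conforming triangulation with all angles at least $\theta>0$, in which each boundary edge lies in one of the three boundary parts. The edges are split accordingly as $\mcE=\mcE_I\cup\mcE_C\cup\mcE_S\cup\mcE_F$, where $\mcE_I$ holds the interior ones. An element $K$ has area $|K|$ and diameter $h_K$. We put $h_\mcK|_K=h_K$ and $h=\max_K h_K$. An edge $E$ has length $h_E$, midpoint $x_E$, unit tangent $t_E$ and a unit normal $n_E$ pointing out of an adjacent element $K^+$. The union of its adjacent elements is $\omega_E$. On interior edges $[v]=v^+-v^-$ and $\langle v\rangle=(v^++v^-)/2$; on boundary edges both denote the trace. The nodes and edges of a set $\mcS$ of elements are $\mcV(\mcS)$ and $\mcE(\mcS)$.

Let $\DPV$ be the space of piecewise quadratics that are continuous at the nodes and vanish at the end points of the edges in $\mcE_C\cup\mcE_S$. Let $\CP$ be its subspace of piecewise linears. We write $v_K$ for the polynomial on $\mathbb R^2$ that agrees with $v$ on $K$. Linear interpolation is denoted by $\pi_K$ on $K$ and by $\pi$ globally. Set
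\[
j_E(v)=\frac1{h_E}\int_E[v_{,n}]\quad\text{for }E\in\mcE_I\cup\mcE_C,
\]
and $j_E=0$ on the other edges. The Morley space $\DPM$ consists of the $v\in\DPV$ with all $j_E(v)=0$. Its degrees of freedom are the unconstrained nodal values and the slopes $v_{,n}(x_E)$ for $E\notin\mcE_C$.

Unless stated otherwise, the constants $c,C>0$ depend only on $\theta$, $\lambda$, $\mu$ and the angles of the corners where two simply supported sides meet. We write $A\sim B$ for $cA\le B\le CA$.

We record three elementary facts. For a constant symmetric matrix $\tau$ and $w\in H^2(K)$, with $n$ the outward normal,
\begin{equation}\label{green}
(\tau,\kappa(w))_K=\sum_{E\subset\partial K}\Bigl(n\cdot\tau n\int_Ew_{,n}+t\cdot\tau n\int_Ew_{,t}\Bigr),
\end{equation}
where the last integral is a difference of two nodal values. For a quadratic $q\in\mcP_2$, the splitting $q=\pi_Kq+(q-\pi_Kq)$ gives
\begin{equation}\label{grad}
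h_K\max_K|\nabla q|\le C\Bigl(\max_{z\in\mcV(K)}|q(z)|+h_K^2|\kappa(q)|\Bigr).
\end{equation}
Combining this with \eqref{green} for $\tau=\kappa(q)$ we get
\begin{equation}\label{bubble}
|q|_{2,K}\sim\sum_{E\subset\partial K}|q_{,n}(x_E)|\quad\text{if }q\in\mcP_2\text{ and }\pi_Kq=0.
\end{equation}

\subsection{The dG Method with Embedded Continuous Piecewise Linears}

On $\DPV$ the dG form of \cite{HL,LL} reads
\begin{multline}\label{dgform}
a(v,w)=b(v,w)-\sum_{E}h_E\bigl(\langle M_{nn}(v)\rangle j_E(w)+j_E(v)\langle M_{nn}(w)\rangle\bigr)\\
+\sum_E\beta_Ej_E(v)j_E(w).
\end{multline}
We assume $\beta_0\le\beta_E\le\beta_1$ with $\beta_0=\beta_0(\theta,\lambda,\mu)$ sufficiently large. The choice in \cite{LL}, on quasi-uniform meshes, is $\beta_E=\beta h_E/h$.

A \emph{reconstruction} is a linear map $\mcR:\CP\to\DPV$ that preserves nodal values. The method seeks $U\in\CP$ with
\begin{equation}\label{method}
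a(\mcR U,\mcR v)=(f,\mcR v)\quad\text{for all }v\in\CP.
\end{equation}
If $\mcR$ maps into $\DPM$, then $a$ reduces to $b$ and the penalty plays no role. Otherwise our constants may also depend on $\beta_1$.

\section{Reconstruction Operators}

\subsection{Patches of Elements}

Let $\mcN_0(K)=\{K\}$, and obtain $\mcN_{r+1}(K)$ from $\mcN_r(K)$ by adding every element that shares an edge with one of its members. Thus $\mcN_1(K)$ is the standard four element patch. The patch $\mcN_r(K)$ has at most $3\cdot2^r$ elements, and $T\in\mcN_r(K)$ if and only if $K\in\mcN_r(T)$. Every side of $K$ has length at least $h_K\sin\theta$. For fixed $r$, the diameters of the patch and of its elements are therefore comparable to $h_K$.

\subsection{Local Reconstructions}\label{sec:local}

To include the operators of \cite{LL}, we allow a boundary edge $E$ of an element $T$ to carry a ghost node, the reflection in $x_E$ of the opposite vertex of $T$. Its value is an additional unknown in $\CP$. For $w\in\DPV$ we give $\pi w$ the value of $w_T$ there. Let $\mcV^*(\mcS)$ consist of $\mcV(\mcS)$ and the ghost nodes, if any, of the elements in $\mcS$.

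We call $\mcR$ \emph{local}, with radius $L$ and stability constant $\Lambda$, if $(\mcR v)_K=\mcR_Kv$ for linear maps $\mcR_K$ from arbitrary values on $\mcV^*(\mcN_L(K))$ to $\mcP_2$ that interpolate at the vertices of $K$ and satisfy
\begin{equation}\label{stab}
h_K^2|\kappa(\mcR_Kv)|\le\Lambda\min_{p\in\mcP_1}\ \max_{z\in\mcV^*(\mcN_L(K))}|v(z)-p(z)|.
\end{equation}
The \emph{patch test defect} is the linear map on symmetric matrices given by
\begin{equation}\label{defect}
D_KH=\kappa(\mcR_Kq)-H,\quad\text{where }q\in\mcP_2,\ \kappa(q)=H.
\end{equation}
By \eqref{stab} it does not depend on the affine part of $q$, and its norm $\|D_K\|$ is bounded in terms of $\theta$, $L$ and $\Lambda$. Quadratics are reproduced exactly when $D_K=0$.

The \emph{Morley reconstruction} of \cite{LL} takes $(\mcR_Kv)_{,n}(x_E)$ to be the average of $v_{,n}$ over the two triangles at $E$, using ghost triangles at the boundary. By \eqref{bubble} it is local with $L=1$ and $\Lambda=\Lambda(\theta)$. It yields the BPT, except for the treatment of the load and of clamped edges \cite[Section~3.2.1]{LL}.

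The \emph{fully quadratic reconstruction} of \cite{LL} interpolates at the vertices of $K$ and at the three nodes or ghost nodes across its edges. It can be unstable, as noted in \cite{LL,RGZ}. For example, the six points may form a regular hexagon, and then lie on a circle although all angles are at least $30^\circ$. The next lemma excludes such behavior on nonobtuse meshes.

\begin{lemma}\label{lem:nonobtuse}
If no angle of the mesh exceeds $\pi/2$, the fully quadratic reconstruction is well defined and local, with $L=1$, $\Lambda=\Lambda(\theta)$ and $D_K=0$.
\end{lemma}

\begin{proof}
Number the vertices of $K$ so that the second and third angles are acute. Let $\zeta_i$ be the barycentric coordinates, $l_i$ the length of the side $\zeta_i=0$, and $y_i$ the node across that side. Throughout, $\{i,j,k\}=\{1,2,3\}$.

Any two angles sum to at most $\pi$. Hence $\zeta_i(y_i)<0\le\zeta_j(y_i)$, and only $\zeta_3(y_2)$ and $\zeta_2(y_3)$ can vanish. For the same reason $\gamma=\sum_il_i^2\zeta_j\zeta_k$, which is positive inside the circumcircle and negative outside, satisfies $\gamma(y_1)\le0$ and $\gamma(y_2),\gamma(y_3)<0$.

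A quadratic that vanishes at the six nodes has the form $q=\sum_i\alpha_i\zeta_j\zeta_k$, with
\begin{equation}\label{wing}
\alpha_i\zeta_j\zeta_k=|\zeta_i|(\alpha_j\zeta_k+\alpha_k\zeta_j)\quad\text{at }y_i.
\end{equation}
If $\zeta_3(y_2)=0$, then $\alpha_3=0$, and $\alpha_1\zeta_2+\alpha_2\zeta_1$ vanishes at $y_1$ and $y_3$. Since $\zeta_1(y_1)\zeta_2(y_3)-\zeta_2(y_1)\zeta_1(y_3)<0$, we get $q=0$. The case $\zeta_2(y_3)=0$ is symmetric.

In the remaining case we change the sign of $q$, if necessary, so that two coefficients are nonnegative. By \eqref{wing} so is the third. Let $s=\min_i\alpha_i/l_i^2\ge0$ be attained at $i$. Then $q-s\gamma$ has nonnegative coefficients, its $i$th coefficient is zero, and its value at $y_i$ is nonnegative. This forces $q=s\gamma$, and evaluation at $y_2$ gives $s=0$.

The interpolation problem is thus unisolvent. Up to similarity the patch is determined by its angles, which range over a compact set, and \eqref{stab} follows.
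\end{proof}

\subsection{Meshes with Degenerate Patches of Every Radius}\label{sec:nested}

Divide the unit square into $n^2$ equal square cells. In each cell draw the concentric squares obtained by scaling it with $2^{-i}$, $i=1,\dots,n$. Join corresponding corners of consecutive squares, starting from the cell itself. Split each resulting trapezoid, and the innermost square, by a diagonal. This gives a conforming mesh $\mcK_n$ with $h\le\sqrt2/n$ and all angles at least $\arctan(1/3)$.

All nodes of the cell with center $(x_0,y_0)$ are zeros of $(x-x_0)^2-(y-y_0)^2$. Let $n>L$, and let $K$ lie inside the square with $i=L+1$. Then $\mcN_L(K)$ stays inside the square with $i=1$. Every linear $\mcR_K$ on this patch therefore has $D_KH=-H$ for $H=\operatorname{diag}(2,-2)$, and
\begin{equation}\label{nested}
\sum_{K\in\mcK_n}|K|\,\|D_K\|^2\ge4^{-L-1}\quad\text{for all }n>L.
\end{equation}
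So shape regularity does not guarantee that quadratics can be reproduced from patches of any fixed radius.

\subsection{The Anchored Reconstruction}

We now construct an operator that works on every mesh. It uses no ghost nodes. As is customary for rotation-free elements, the boundary conditions supply the missing data. For a set $\mcS$ of elements, let $\mcL(\mcS)$ consist of the following functionals on $\mcP_2$:
\begin{equation}\label{functionals}
\begin{aligned}
&q\mapsto q(z),&&z\in\mcV(\mcS),\\
&q\mapsto h_E\,q_{,n}(x_E),&&E\in\mcE(\mcS)\cap\mcE_C,\\
&q\mapsto h_E^2M_{nn}(q),&&E\in\mcE(\mcS)\cap(\mcE_S\cup\mcE_F).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:dichotomy}
There are $m$ and $\Lambda_0$, depending only on $\theta,\lambda,\mu$, such that every $K\in\mcK$ has at least one of the following properties.
\begin{enumerate}
\item For some $r\le m$,
\begin{equation}\label{anchor}
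h_K^2|\kappa(q)|\le\Lambda_0\max_{\ell\in\mcL(\mcN_r(K))}|\ell(q)|\quad\text{for all }q\in\mcP_2.
\end{equation}
\item Some $T\in\mcN_m(K)$ has $h_T\ge2h_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_r$ be the area of $\mcN_r(K)$. Fix $r\ge1$ and $q\in\mcP_2$, put $H=\kappa(q)$, and let $\delta$ be the maximum in \eqref{anchor}. We sum \eqref{green} over $\mcN_r(K)$ with $\tau=\sigma(q)$ and $w=q$. The left side is at least $\mu A_r|H|^2$. On the right, only those edges $E$ remain that belong to exactly one element $T$ of the patch.

Each tangential term is at most $C|H|\delta$, and so is the normal term on a clamped edge. On any other edge \eqref{grad} bounds the normal term by
\[
C|M_{nn}(q)|\bigl(\delta+h_T^2|H|\bigr).
\]
On a simply supported or free edge this is at most $C|H|\delta$, because $|M_{nn}(q)|\le C|H|$ and $h_E^2|M_{nn}(q)|\le\delta$. On an interior edge it is at most $C|H|\delta+C|T||H|^2$, and in this case $T\notin\mcN_{r-1}(K)$. Consequently
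\begin{equation}\label{folner}
\mu A_r|H|^2\le C_1(A_r-A_{r-1})|H|^2+C_12^r|H|\delta,
\end{equation}
where $C_1\ge\mu$ depends on $\theta,\lambda,\mu$ but not on $r$.

It remains to find a patch whose outer layer is thin, which we do by the classical F\o lner argument. Put $\epsilon=\mu/(2C_1)$ and choose $m$ such that
\[
\tfrac12(1-\epsilon)^{-m}\sin^2\theta>\pi(2m+2)^2.
\]
Suppose that property 2 fails. Then $A_m\le\pi(2m+2)^2h_K^2$, whereas $A_0\ge\frac12h_K^2\sin^2\theta$. Hence $A_r-A_{r-1}\le\epsilon A_r$ for some $1\le r\le m$. For this $r$, \eqref{folner} gives $\frac12\mu A_0|H|\le C_12^m\delta$, which is \eqref{anchor}.
\end{proof}

We call $K$ an \emph{anchor} if it has property 1. For $v\in\CP$ we define a quadratic $Q_Kv$ for each $K$, and then $\mcR v$, in three steps.

\paragraph{Anchors.} Take the smallest $r$ for which \eqref{anchor} holds. A quadratic annihilated by $\mcL(\mcN_r(K))$ is affine and vanishes at the vertices of $K$, so these functionals span the dual of $\mcP_2$. As in the choice of Fekete points, select six of them, $\ell_1,\dots,\ell_6$, whose determinant has the largest absolute value. By Cramer's rule the others are combinations of these with coefficients in $[-1,1]$. Thus
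\begin{equation}\label{six}
h_K^2|\kappa(q)|\le6\Lambda_0\max_i|\ell_i(q)|\quad\text{for all }q\in\mcP_2.
\end{equation}
Define $Q_Kv$ by $\ell_i(Q_Kv)=v(z)$ if $\ell_i$ is evaluation at $z$, and by $\ell_i(Q_Kv)=0$ otherwise.

\paragraph{Other elements.} Choose a \emph{parent} $K'\in\mcN_m(K)$ with $h_{K'}\ge2h_K$, and put $Q_Kv=Q_{K'}v$. The sizes increase along the \emph{chain} $\mathcal C(K)=\{K,K',K'',\dots\}$, so it ends at an anchor. For an anchor we put $\mathcal C(K)=\{K\}$.

\paragraph{Assembly.} The \emph{anchored reconstruction} $\mcR v\in\DPM$ has the nodal values of $v$ and the slopes
\begin{equation}\label{assembly}
(\mcR v)_{,n}(x_E)=\bigl(v_K+Q_Kv-\pi_KQ_Kv\bigr)_{,n}(x_E),\qquad E\notin\mcE_C,
\end{equation}
where $K$ is the element $K^+$ at $E$.

\medskip
On each element $\mcR v$ depends on the nodes of the standard patch and on six further nodes per edge, hence on at most $24$ nodal values. The stiffness matrix has at most $24^2$ nonzero entries per element in total. The radius $m$ in the proof is pessimistic, but \eqref{anchor} can be tested patch by patch. Away from the boundary, $Q_K$ is the fully quadratic interpolant whenever the standard patch satisfies \eqref{anchor}. On quasi-uniform meshes the chains have bounded length.

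\section{A Priori Error Estimates}

We measure errors in the norm
\[
\tn v\tn^2=b(v,v)+\sum_Ej_E(v)^2,\qquad v\in\mcW+\DPV.
\]
It is a norm, since $\tn v\tn=0$ makes $v$ an affine function in $\mcW$. The Morley interpolant $\mcI u\in\DPM$ has the nodal values and the mean normal slopes of $u$. By \eqref{green}, $\kappa(\mcI u)$ is the elementwise mean of $\kappa(u)$. Minimizing over all discontinuous piecewise quadratics $v$, we therefore have
\[
e(u):=\min_vb(u-v,u-v)^{1/2}=\tn u-\mcI u\tn.
\]
With $\bar f$ the elementwise mean of $f$, we put $\osc(f)=\|h_\mcK^2(f-\bar f)\|$.

We prepare the main estimate with four lemmas. The first three adapt known arguments to the form \eqref{dgform}: conforming companions as in \cite{CN,Gallistl,VZ}, and Verf\"urth's bubble functions as used in \cite{Gudi}.

\begin{lemma}\label{lem:J}
Let $d(v)=\inf_{w\in\mcW}\tn v-w\tn$. There is a linear map $J:\DPV\to\mcW$ that preserves nodal values and satisfies, for $v,w\in\DPV$,
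\begin{align}
\tn v-Jv\tn+\|h_\mcK^{-2}(v-Jv)\|&\le Cd(v),\label{J1}\\
|a(v,w)-b(Jv,Jw)|&\le Cd(v)d(w).\label{J2}
\end{align}
\end{lemma}

\begin{proof}
We use the $C^1$ Hsieh--Clough--Tocher (HCT) element \cite[Section~6.1]{Ciarlet}. It contains $\mcP_2$, and on each edge it has a cubic trace and a quadratic normal derivative. As degrees of freedom we may take the values and gradients at the vertices and the mean normal slopes on the edges. By scaling, an HCT function $p$ that vanishes at the vertices of $K$ satisfies
\begin{equation}\label{hct}
h_K^{-2}\|p\|_K+|p|_{2,K}\le C\Bigl(\sum_{z\in\mcV(K)}|\nabla p(z)|+\sum_{E\subset\partial K}\Bigl|\frac1{h_E}\int_Ep_{,n}\Bigr|\Bigr).
\end{equation}

For a node $z$ on a clamped edge let $X_z=\{0\}$. For other nodes let $X_z$ be the space of vectors orthogonal to all simply supported edges at $z$. Let $Jv$ be the HCT function with the following data. Its value at $z$ is $v(z)$. Its gradient at $z$ is the orthogonal projection onto $X_z$ of $\nabla v_K(z)$, for one fixed $K\ni z$. Its mean slope is zero on $\mcE_C$ and $\langle v_{,n}\rangle(x_E)$ on the other edges. Then $Jv\in\mcW$.

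Let $w\in\mcW$. On $E\in\mcE_I\cup\mcE_C$ the function $[\nabla v]=[\nabla(v-w)]$ is affine, with mean $j_E(v)n_E$ and derivative $[\kappa(v)]t_E$. The trace and Poincar\'e inequalities, applied to its deviation from the mean, give
\begin{equation}\label{tangential}
h_E|[\kappa(v)]t_E|\le C|v-w|_{2,\omega_E}.
\end{equation}
On $E\in\mcE_S$ the function $v_{,t}=(v-w)_{,t}$ has mean zero, and in the same way $\max_E|v_{,t}|\le C|v-w|_{2,\omega_E}$. Going around a node $z$, we see that the vectors $\nabla v_K(z)$, $K\ni z$, differ from each other and from their projections onto $X_z$ by at most
\[
C\sum_{E\ni z}\bigl(|j_E(v)|+|v-w|_{2,\omega_E}\bigr).
\]
This is the only step where the angles between simply supported sides enter. The mean slopes of $v_K$ and $Jv$ on $E$ differ by at most $|j_E(v)|=|j_E(v-w)|$. Now \eqref{J1} follows from \eqref{hct} by summation.

For $v,w\in\DPV$, \eqref{green} gives $b(v,w-Jw)=\sum_Eh_E\langle M_{nn}(v)\rangle j_E(w)$. Hence
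\[
a(v,w)=b(Jv,Jw)-b(v-Jv,w-Jw)+\sum_E\beta_Ej_E(v)j_E(w),
\]
and \eqref{J2} follows from \eqref{J1}.
\end{proof}

\begin{lemma}\label{lem:cea}
For all $v\in\DPV$,
\begin{equation}\label{consistency}
|a(\mcI u,v)-(f,v)|\le C\bigl(e(u)+\|h_\mcK^2f\|\bigr)\tn v\tn.
\end{equation}
For every subspace $Y\subset\DPV$ there is a unique $y\in Y$ with $a(y,v)=(f,v)$ for all $v\in Y$, and
\begin{equation}\label{cea}
\tn u-y\tn\le C\Bigl(\min_{w\in Y}\tn u-w\tn+\|h_\mcK^2f\|\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{plate},
\[
a(\mcI u,v)-(f,v)=\bigl(a(\mcI u,v)-b(J\mcI u,Jv)\bigr)+b(J\mcI u-u,Jv)+(f,Jv-v).
\]
Since $d(\mcI u)\le e(u)$ and $d(v)\le\tn v\tn$, Lemma~\ref{lem:J} yields \eqref{consistency}.

On $\DPV$ we have $\sum_Eh_E^2\langle M_{nn}(v)\rangle^2\le Cb(v,v)$. So $a$ is bounded, and it is coercive for $\beta_0$ large. For $w\in Y$ and $v=y-w$,
\[
c\tn v\tn^2\le a(v,v)=(f,v)-a(\mcI u,v)+a(\mcI u-w,v).
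\]
We conclude with \eqref{consistency}, the triangle inequality and $e(u)\le\tn u-w\tn$.
\end{proof}

For $v\in\DPV$ we introduce the seminorm $\eta(v)=(\sum_E\eta_E(v)^2)^{1/2}$, where
\[
\eta_E(v)=\begin{cases}|j_E(v)|+h_E|[\kappa(v)]|,&E\in\mcE_I,\\
|j_E(v)|,&E\in\mcE_C,\\
h_E|M_{nn}(v)|,&E\in\mcE_S\cup\mcE_F.\end{cases}
\]
Clearly $\eta(v)\le C\tn v\tn$. For $v=\mcI u$ the plate equation gives a better bound.

\begin{lemma}\label{lem:eff}
We have $\|h_\mcK^2f\|+\eta(\mcI u)\le C(e(u)+\osc(f))$.
\end{lemma}

\begin{proof}
Let $w=\bar f(\zeta_1\zeta_2\zeta_3)^2\in H_0^2(K)$, with $\zeta_i$ the barycentric coordinates of $K$. Then $b(\mcI u,w)=0$, so
\[
c\|\bar f\|_K^2\le(\bar f,w)=b(u-\mcI u,w)-(f-\bar f,w).
\]
Since $\|w\|+h_K^2|w|_2\le C\|\bar f\|_K$, the bound for $\|h_\mcK^2f\|$ follows by summation.

For $E\notin\mcE_C$ let $w$ be the HCT function with mean slope one on $E$ and all other degrees of freedom zero. It belongs to $\mcW$ and is supported in $\omega_E$. By \eqref{green} and \eqref{plate},
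\[
h_E[M_{nn}(\mcI u)]=b(\mcI u,w)=b(\mcI u-u,w)+(f,w),
\]
and \eqref{hct} gives
\[
h_E|[M_{nn}(\mcI u)]|\le C\bigl(|u-\mcI u|_{2,\omega_E}+\|h_\mcK^2f\|_{\omega_E}\bigr).
\]
This bounds $\eta_E(\mcI u)$ on $\mcE_S\cup\mcE_F$. On an interior edge \eqref{tangential} bounds $h_E[\kappa(\mcI u)]t_E$. The remaining component of the jump is bounded through
\[
[M_{nn}]=(\lambda+\mu)\,n_E\cdot[\kappa]n_E+\lambda\,t_E\cdot[\kappa]t_E.
\]
Finally, $j_E(\mcI u)=0$ on all edges.
\end{proof}

\begin{lemma}\label{lem:patch}
Fix $r$, and for $v\in\DPV$ put $g_K(v)=h_K^{-1}\sum_{E\in\mcE(\mcN_r(K))}\eta_E(v)$. If $T\in\mcN_r(K)$ and $p=v_T-v_K$, then
\begin{equation}\label{patch1}
h_K^{-2}|p|+h_K^{-1}|\nabla p|+|\kappa(p)|\le Cg_K(v)
\end{equation}
on $\mcN_r(K)$ and at its ghost nodes. Moreover,
\begin{equation}\label{patch2}
\sum_K|K|\,g_K(v)^2\le C\eta(v)^2.
\end{equation}
The constants depend only on $\theta$ and $r$.
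\end{lemma}

\begin{proof}
The two polynomials at an interior edge agree at its end points, so their difference is
\[
j_E(v)\,n_E\cdot(x-x_E)+\tfrac12(x-x_E)\cdot[\kappa(v)](x-x_E)-\tfrac18h_E^2\,t_E\cdot[\kappa(v)]t_E.
\]
Summing over at most $r$ edges between $K$ and $T$ gives \eqref{patch1}. The bounded size and overlap of the patches give \eqref{patch2}.
\end{proof}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mcK$ be any triangulation as in Section~2, with angles at least $\theta$, and let $\mcR$ be the anchored reconstruction. For every $f\in L^2(\Omega)$ the solutions of \eqref{plate} and \eqref{method} satisfy
\begin{equation}\label{main}
e(u)\le\tn u-\mcR U\tn\le C\bigl(e(u)+\osc(f)\bigr).
\end{equation}
The constant depends only on $\theta$, $\lambda$, $\mu$ and the angles of the corners between simply supported sides.
\end{theorem}

\begin{remark}
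For a piecewise constant load the error is equivalent to $e(u)$. For every load it tends to zero with $h$. If $u\in H^{2+s}(K)$ for all $K$, with $0<s\le1$, the Poincar\'e inequality gives
\[
\tn u-\mcR U\tn\le C\Bigl(\sum_Kh_K^{2s}|u|_{2+s,K}^2\Bigr)^{1/2}+C\osc(f).
\]
The weights are the local mesh sizes, although $Q_K$ may be computed on a patch much larger than $K$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound holds by the definition of $e(u)$. Lemma~\ref{lem:cea} gives
\[
\tn u-\mcR U\tn\le C\bigl(\tn u-\mcI u\tn+\|h_\mcK^2f\|+\tn\mcI u-\mcR\pi\mcI u\tn\bigr)=C(I+II+III).
\]

\medskip\noindent\textbf{Terms $I$ and $II$.} The first equals $e(u)$, and the second is bounded in Lemma~\ref{lem:eff}.

\medskip\noindent\textbf{Term $III$.} By Lemma~\ref{lem:eff} it suffices to prove
\begin{equation}\label{key}
\tn w-\mcR\pi w\tn\le C\eta(w)\quad\text{for all }w\in\DPM.
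\end{equation}
Put $p_K=w_K-Q_K\pi w$. The Morley function $w-\mcR\pi w$ vanishes at the nodes. By \eqref{assembly} its slope on $E\notin\mcE_C$ is $(p_K-\pi_Kp_K)_{,n}(x_E)$, with $K=K^+$. Using \eqref{bubble} twice we obtain
\begin{equation}\label{IIIa}
\tn w-\mcR\pi w\tn^2\le C\sum_K|K|\,|\kappa(p_K)|^2.
\end{equation}
Let $g_K=g_K(w)$ be as in Lemma~\ref{lem:patch} with $r=m$, and let $G_K=\sum_{T\in\mathcal C(K)}g_T$. We claim that
\begin{align}
|\kappa(p_K)|&\le CG_K,\label{IIIb}\\
\sum_K|K|\,G_K^2&\le C\sum_K|K|\,g_K^2.\label{IIIc}
\end{align}
Together with \eqref{IIIa} and \eqref{patch2}, these give \eqref{key}.

\medskip\noindent\emph{Proof of Estimate \eqref{IIIb}.}
Let $K$ be an anchor, and let $\ell_i$ belong to a node or an edge of $T\in\mcN_m(K)$. For the first two kinds of functionals in \eqref{functionals} we have $\ell_i(Q_K\pi w)=\ell_i(w_T)$, so $\ell_i(p_K)=\ell_i(w_K-w_T)$. For the third kind,
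\[
\ell_i(p_K)=\ell_i(w_K-w_T)+h_E^2M_{nn}(w_T),
\]
and the last term has modulus $h_E\eta_E(w)$. In all cases \eqref{patch1} gives $|\ell_i(p_K)|\le Ch_K^2g_K$. Hence $|\kappa(p_K)|\le Cg_K$ by \eqref{six}.

If $K$ has the parent $K'$, then $p_K=p_{K'}+w_K-w_{K'}$. Thus $|\kappa(p_K)|\le|\kappa(p_{K'})|+Cg_K$ by \eqref{patch1}. Summation along the chain proves \eqref{IIIb}.

\medskip\noindent\emph{Proof of Estimate \eqref{IIIc}.}
This is a Hardy inequality on a tree; see \cite{LO} for general results of this type. We give the short argument needed here. Suppose $T\in\mathcal C(K)$, and let $K=K_0,K_1,\dots,K_s=T$ be the chain up to $T$. Then $h_{K_i}\le2^{i-s}h_T$, and $K_i\cup K_{i+1}$ has diameter at most $Ch_{K_i}$. Summing a geometric series shows that $K$ lies in a disk of radius $Ch_T$ centered at the barycenter of $T$. Elements do not overlap, so
\begin{equation}\label{packing}
\sum_{K:\ T\in\mathcal C(K)}|K|\le C|T|.
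\end{equation}
Since $G_K=g_K+G_{K'}$, we have $G_K^2-G_{K'}^2\le2g_KG_K$, where $G_{K'}$ is read as zero for an anchor. Telescoping and then using \eqref{packing},
\[
\sum_K|K|\,G_K^2\le2\sum_K|K|\sum_{T\in\mathcal C(K)}g_TG_T\le C\sum_T|T|\,g_TG_T.
\]
The Cauchy--Schwarz inequality gives \eqref{IIIc}, and the theorem is proved.
\end{proof}

A duality argument gives $L^2$ estimates without the $H^4$ regularity of the dual problem that is assumed in \cite[Theorems~4.7 and~4.8]{LL}.

\begin{theorem}\label{thm:L2}
Suppose that, for some $0<s\le1$, the solution $\phi$ of \eqref{plate} with any load $g\in L^2(\Omega)$ satisfies $\|\phi\|_{2+s}\le C\|g\|$. Then the anchored reconstruction gives
\[
\|u-\mcR U\|\le Ch^s\bigl(e(u)+\osc(f)\bigr),\qquad\|u-U\|\le Ch^{2s}\|f\|,
\]
with constants that also depend on $s$, $\Omega$ and the boundary conditions.
\end{theorem}

\begin{proof}
Let $y=\mcR U$ and $g=u-y$, and let $\psi$ be the reconstructed discrete solution for the load $g$. Since $b(u,J\psi)=(f,J\psi)$ and $a(y,\psi)=(f,\psi)$,
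\[
\|g\|^2=(g,Jy-y)+b(u-Jy,\phi-J\psi)+(f,J\psi-\psi)+a(y,\psi)-b(Jy,J\psi).
\]
By Lemma~\ref{lem:J} this is at most
\[
C\bigl(\tn u-y\tn+\|h_\mcK^2f\|\bigr)\bigl(\tn\phi-\psi\tn+\|h_\mcK^2g\|\bigr).
\]
Theorem~\ref{thm:main} and Lemma~\ref{lem:eff} bound the first factor by $C(e(u)+\osc(f))\le Ch^s\|f\|$, and the second by $Ch^s\|g\|$. Finally, $\|y-U\|=\|y-\pi y\|\le Ch^2|y|_2\le Ch^2\|f\|$.
\end{proof}

At the price of a wider stencil, the error can be brought arbitrarily close to that of the Morley triangle, up to a term of order $h^2$. Let $u_M\in\DPM$ be the Morley solution, defined by $b(u_M,v)=(f,v)$ for all $v\in\DPM$.

\begin{theorem}\label{thm:morley}
For every $\varepsilon>0$ there is a reconstruction $\mcR_\varepsilon:\CP\to\DPM$, independent of $f$, whose discrete solution satisfies
\[
\tn u-\mcR_\varepsilon U\tn\le(1+\varepsilon)\tn u-u_M\tn+C\|h_\mcK^2f\|.
\]
The constant $C$ is independent of $\varepsilon$. The number of nodal values entering each element is bounded in terms of $\varepsilon$ and the quantities listed in Theorem~\ref{thm:main}.
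\end{theorem}

\begin{proof}
Let $\chi_E$, $E\notin\mcE_C$, be the Morley basis functions for the slopes. They span the subspace $Z$ of Morley functions that vanish at the nodes. By \eqref{bubble} the matrix $(b(\chi_E,\chi_F))$ has its spectrum in a fixed interval $[c_1,c_2]$ with $c_1>0$. The Richardson step
\[
Sv=v-c_2^{-1}\sum_Eb(v,\chi_E)\chi_E
\]
preserves nodal values and contracts $Z$ in the energy norm by the factor $\varrho=1-c_1/c_2$. With $\mcR$ the anchored reconstruction, put $\mcR_\varepsilon=S^k\mcR$. On $K$ it depends only on the restriction of $\mcR v$ to $\mcN_k(K)$. We have
\[
u_M-\mcR_\varepsilon\pi u_M=S^k(u_M-\mcR\pi u_M)+\sum_{i=0}^{k-1}S^i(u_M-Su_M),
\]
and both bracketed functions lie in $Z$. By \eqref{key} and Lemmas~\ref{lem:cea} and~\ref{lem:eff}, the first has norm at most
\[
C\eta(u_M)\le C\bigl(\eta(\mcI u)+\tn u_M-\mcI u\tn\bigr)\le C\bigl(e(u)+\|h_\mcK^2f\|\bigr).
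\]
The second equals $c_2^{-1}\sum_E(f,\chi_E)\chi_E$. Its norm is at most $C\|h_\mcK^2f\|$, since $\|\chi_E\|\le Ch_E^2$. Now $\mcR_\varepsilon U$ is the $b$-orthogonal projection of $u_M$ onto the range of $\mcR_\varepsilon$, so
\[
\tn u_M-\mcR_\varepsilon U\tn\le C\varrho^ke(u)+C\|h_\mcK^2f\|.
\]
Choose $k$ with $C\varrho^k\le\varepsilon$ and use $e(u)\le\tn u-u_M\tn$.
\end{proof}

We turn to the local reconstructions of Section~\ref{sec:local}, for which constants may also depend on $L$ and $\Lambda$. For $\mcS\subset\mcK$ put
\[
\dfc(u,\mcS)^2=\sum_{K\in\mcS}|K|\,\bigl|D_K\kappa((\mcI u)_K)\bigr|^2.
\]
Let $\mcK^\circ$ be the set of elements $K$ such that $\pi\mcR v=v$ on $\mcV^*(\mcN_L(K))$ for all $v\in\CP$. It contains every element whose patch has no ghost node. It equals $\mcK$ if each $\mcR_T$ interpolates at the ghost nodes of $T$.

\begin{theorem}\label{thm:local}
Let $\mcR$ be a local reconstruction and $f\in L^2(\Omega)$. Then
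\begin{equation}\label{upper}
\tn u-\mcR U\tn\le C\bigl(e(u)+\dfc(u,\mcK)+\osc(f)\bigr).
\end{equation}
Conversely, every $V\in\CP$ satisfies
\begin{equation}\label{lower}
e(u)+\dfc(u,\mcK^\circ)\le C\bigl(\tn u-\mcR V\tn+\osc(f)\bigr).
\end{equation}
\end{theorem}

\begin{remark}
If quadratics are reproduced, the defect vanishes and \eqref{main} holds. By Lemma~\ref{lem:nonobtuse} this covers the fully quadratic reconstruction on all shape regular nonobtuse meshes.

We also recover \cite[Theorem~4.6]{LL}. For $u\in H^4$ we have $e(u)+\osc(f)\le Ch(|u|_3+h|u|_4)$. The norm in \cite{LL} has additional edge terms for the moment and the transversal force, and the trace inequality bounds these by $C(|u-\mcR U|_2+h|u|_3+h^2|u|_4)$. Condition \eqref{stab} is not listed in that theorem, but a uniform bound of this kind is used for Term~III in its proof. Section~\ref{sec:stability} shows that it cannot simply be omitted.
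\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $w\in\DPV$, and take $r=L$ in Lemma~\ref{lem:patch}. By \eqref{defect}, \eqref{stab} and \eqref{patch1},
\begin{equation}\label{localkey}
\bigl|\kappa(\mcR_K\pi w-w_K)-D_K\kappa(w_K)\bigr|=\bigl|\kappa(\mcR_K(\pi w-w_K))\bigr|\le Cg_K(w).
\end{equation}
The function $\mcR\pi w-w$ vanishes at the nodes, so \eqref{bubble} bounds its energy norm by $C|\mcR\pi w-w|_2$. With $w=\mcI u$ and \eqref{patch2} we get
\[
\tn\mcI u-\mcR\pi\mcI u\tn\le C\bigl(\dfc(u,\mcK)+\eta(\mcI u)\bigr).
\]
Lemmas~\ref{lem:cea} and~\ref{lem:eff} now give \eqref{upper}.

For the converse let $w=\mcI u-\mcR V$, so that $\tn w\tn\le2\tn u-\mcR V\tn$. For $K\in\mcK^\circ$ we have $\mcR_K\pi\mcR V=(\mcR V)_K$, and hence
\begin{equation}\label{projection}
\mcR_K\pi\mcI u-(\mcI u)_K=\mcR_K\pi w-w_K.
\end{equation}
Applying \eqref{localkey} to both sides yields
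\[
\bigl|D_K\kappa((\mcI u)_K)\bigr|\le C\bigl(|\kappa(w_K)|+g_K(w)+g_K(\mcI u)\bigr).
\]
Therefore $\dfc(u,\mcK^\circ)\le C(\tn w\tn+\eta(\mcI u))$. Lemma~\ref{lem:eff} and $e(u)\le\tn u-\mcR V\tn$ give \eqref{lower}.
\end{proof}

\begin{corollary}\label{cor:iff}
Consider meshes of $\Omega$ with $h\to0$ and local reconstructions on them, with $\theta$, $L$, $\Lambda$ and $\beta_1$ fixed. The following are equivalent.
\begin{enumerate}
\item $\sum_K|K|\,\|D_K\|^2\to0$.
\item $\tn u-\mcR U\tn\to0$ for every $f\in L^2(\Omega)$.
\item $\|u-\mcR U\|\to0$ for every $f\in L^2(\Omega)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both $e(u)$ and $\|h_\mcK^2f\|$ tend to zero. Assume 1, and write $\kappa(u)=H'+H''$ with $H'$ bounded and $\|H''\|$ as small as we please. Then $\limsup\dfc(u,\mcK)\le C\|H''\|$, so 2 follows from \eqref{upper}.

Assume 2, and let $\omega$ be the set of points of $\Omega$ at distance at least $\epsilon$ from the boundary. For a symmetric matrix $H$ choose $u\in C_0^\infty(\Omega)$ with $\kappa(u)=H$ on $\omega$. It solves \eqref{plate} with $f=(\lambda+\mu)\Delta^2u$. For small $h$ the elements in $\omega$ belong to $\mcK^\circ$, so \eqref{lower} gives $\sum_{K\subset\omega}|K||D_KH|^2\to0$. We let $H$ run through a basis. The other elements have uniformly bounded defects and, for small $h$, total area $O(\epsilon)$. This proves 1.

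By \eqref{J1} and the Poincar\'e inequality on $\mcW$, we have $\|u-v\|\le C(\Omega)\tn u-v\tn$ for $v\in\DPV$. So 2 implies 3, and $\mcI u\to u$ in $L^2$. Finally assume 3, and put $y=\mcR U$ and $v=\mcI u-y$. Their energy norms are bounded, by \eqref{cea} with $w=0$. Using $a(y,y)=(f,y)$ and \eqref{consistency},
\[
a(v,v)=a(\mcI u,v)-\bigl(a(\mcI u,y)-(f,y)\bigr)=(f,v)+o(1)\to0.
\]
Coercivity gives 2.
\end{proof}

\section{Convergence on Particular Meshes}

\subsection{The Morley Reconstruction and the Basic Plate Triangle}

For an interior edge $E$ with end points $x_a,x_c$ and opposite vertices $x_b,x_d$, let
\[
\delta_E=|x_a+x_c-x_b-x_d|,\qquad\delta(\mcK)^2=\sum_{E\in\mcE_I}\delta_E^2.
\]
Thus $\delta_E=0$ exactly when the two triangles form a parallelogram. The structured meshes of \cite{LL} are those with $\delta(\mcK)=0$.

\begin{theorem}\label{thm:bpt}
On a uniformly shape regular sequence of meshes with $h\to0$, the method with the Morley reconstruction converges for every $f\in L^2(\Omega)$, in the energy norm or in $L^2$, if and only if $\delta(\mcK)\to0$. If $u\in H^3\cap W^{2,\infty}$, then
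\[
\tn u-\mcR U\tn\le C\bigl(h|u|_3+\delta(\mcK)\|\kappa(u)\|_{L^\infty}+\osc(f)\bigr).
\]
For every compact $\omega\subset\Omega$ there are three solutions $u_i\in C_0^\infty(\Omega)$, independent of the mesh, such that for small $h$
\begin{equation}\label{bptlower}
\max_i\min_{V\in\CP}\tn u_i-\mcR V\tn\ge c\Bigl(\sum_{\omega_E\subset\omega}\delta_E^2\Bigr)^{1/2}-C(\omega)h^2.
\end{equation}
\end{theorem}

\begin{proof}
Choose coordinates with $E=[-l,l]\times\{0\}$ and opposite vertices $(p_+,r_+)$ and $(p_-,-r_-)$. Then $r_\pm\sim l$, $|p_\pm|\le Cl$, and
\[
\delta_E^2=(p_++p_-)^2+(r_+-r_-)^2.
\]
Affine functions are reproduced, so it suffices to consider
\[
q=\tfrac12H_{11}(x^2-l^2)+H_{12}xy+\tfrac12H_{22}y^2.
\]
Its normal slope at $x_E$ is zero. The reconstructed slope is
\begin{multline*}
\frac12\Bigl(\frac{q(p_+,r_+)}{r_+}-\frac{q(p_-,-r_-)}{r_-}\Bigr)\\
=\frac{H_{11}}4\Bigl(\frac{p_+^2-l^2}{r_+}-\frac{p_-^2-l^2}{r_-}\Bigr)+\frac{H_{12}}2(p_++p_-)+\frac{H_{22}}4(r_+-r_-).
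\end{multline*}
The mean value theorem for $(p^2-l^2)/r$ between $(p_+,r_+)$ and $(-p_-,r_-)$ bounds the first bracket by $C\delta_E$. The slope error is therefore a linear functional of $H$ with norm comparable to $\delta_E$. It vanishes on boundary edges, where the ghost triangle completes a parallelogram. By \eqref{bubble},
\[
|K|\,\|D_K\|^2\sim\sum_{E\subset\partial K,\ E\in\mcE_I}\delta_E^2.
\]
The claims now follow from Corollary~\ref{cor:iff} and Theorem~\ref{thm:local}. For \eqref{bptlower}, choose the $u_i$ so that their Hessians are constant on $\omega$ and form an orthonormal basis of the symmetric matrices.
\end{proof}

The bound \eqref{bptlower} concerns every $V$, and its proof uses $\mcR_K$ only for elements in $\omega$. It therefore applies to the BPT, however the load and the boundary are treated. This proves the failure observed in \cite{LL} on any sequence of meshes where edges with $\delta_E\ge ch_E$ border a fixed fraction of the area.

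Two familiar cases illustrate the theorem. Divide the unit square into equal squares and cut each by both diagonals. Then $\delta(\mcK)^2=2$ for every $h$, and convergence fails for some smooth load. Next, refine a mesh with $\delta(\mcK)>0$ repeatedly by joining edge midpoints. Only edges lying on the initial edges contribute, and each step doubles their number and halves each $\delta_E$. Thus $\delta(\mcK)^2$ is proportional to $h$, and the worst order of convergence for smooth solutions is exactly $h^{1/2}$.

\subsection{Graded Meshes}

On the meshes $\mcK_n$ of Section~\ref{sec:nested}, \eqref{nested} and Corollary~\ref{cor:iff} show that no sequence of local reconstructions with fixed $L$ and $\Lambda$ converges for all loads. On the same meshes the anchored reconstruction converges for every load, with order $h$ if $u\in H^3$. So Theorem~\ref{thm:main} cannot be obtained with a local reconstruction.

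\subsection{The Oscillation Term}

It is natural to ask whether $\osc(f)$ can be removed from \eqref{main}, perhaps after modifying the load as in \cite{CN,VZ}. This is impossible for the anchored reconstruction and for local reconstructions, even on uniform meshes.

Divide the unit square into $n^2$ equal squares and halve them by parallel diagonals. Let $s$ be the $C^1$ spline with $s(t)=(-1)^i(t-i)(i+1-t)$ on $[i,i+1]$. Fix $0\ne\varphi\in C_0^\infty(\Omega)$ and put $u=n^{-2}s(nx)\varphi(x,y)$. Then
\[
\kappa(u)=\operatorname{diag}\bigl(s''(nx)\varphi,0\bigr)+O(1/n),
\]
where $s''(nx)=\pm2$ is constant on each element. Hence $e(u)=O(1/n)$, while $|\mcI u|_2\to2\|\varphi\|$. Also $\pi\mcI u=0$ for large $n$.

Let $V\in\CP$ and $w=\mcI u-\mcR V$. For the anchored reconstruction we have $\mcI u=w-\mcR\pi w$, and \eqref{key} gives
\[
|\mcI u|_2\le C\tn w\tn\le C\tn u-\mcR V\tn.
\]
For a local reconstruction the same bound follows from \eqref{projection} and \eqref{localkey}, because $\mcK^\circ$ covers the support of $\mcI u$ for large $n$. Thus $\min_V\tn u-\mcR V\tn$ stays bounded below while $e(u)\to0$. For fixed $n$ both quantities are continuous in $u\in H^2$, so mollification gives the same conclusion with smooth solutions and loads.

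\subsection{The Stability Condition}\label{sec:stability}

Linearity and reproduction of quadratics do not by themselves imply convergence. On the uniform meshes just described, start from the fully quadratic reconstruction. For each mesh square in $\omega=[1/4,3/4]^2$, let $z$ be its lower left corner and $K$ the triangle containing its lower side. Let $\ell_K(v)$ be the third difference of $v$ at the points $z+(i/n,0)$, $i=0,\dots,3$. Add $t\,\ell_K(v)\zeta_1\zeta_2$ to $\mcR_Kv$. For every $t$ the new operator is linear and reproduces quadratics.

By \eqref{cea}, $\tn\mcR U\tn\le C\|f\|$ uniformly in $t$. On a fixed fine mesh the values of $U$ at the mesh nodes and the numbers $t\,\ell_K(U)$ therefore stay bounded as $t\to\infty$. Choose $t=t(n)$ so large that, along each horizontal side of the squares in $\omega$ and its continuation through these squares, the nodal values of $U$ are within $\|f\|/n$ of a single quadratic. If $\tn u-\mcR U\tn\to0$, then $J\mcR U\to u$ in $H^2$ and hence uniformly. Since $J$ preserves nodal values, $u$ must then be quadratic in $x$ on $\omega$. For every other solution the method fails to converge.

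\end{document}
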